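\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Hy{\mathbb{H}}
\def\D{\mathbb{D}}
\def\n{\mathbf{n}}
\def\g{\mathfrak{g}}
\def\W{\mathcal{W}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Willmore Surfaces with Quadratic Curvature Decay]{\bf On the Total Curvature of Willmore Surfaces with Quadratic Curvature Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a connected properly embedded Willmore surface in $\R^3$ on which $|x||A|$ is small near infinity satisfies $|A|=O(|x|^{-2})$, and so has finite total curvature, whatever the number of its ends. We also show that smallness cannot be weakened to boundedness: there is a properly embedded Willmore surface with one end, quadratic area growth, quadratic curvature decay and infinite genus. This answers in the negative a question of Li and Yin on a Willmore analog of a theorem of Meeks, P\'erez and Ros.
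\end{abstract}

\maketitle

\section{Introduction}

A surface $\Sigma\subset\R^3$ is called Willmore if it is stationary, under compactly supported variations, for
\[
W(\Sigma)=\frac14\int_\Sigma |H|^2\,dV_\Sigma .
\]
Minimal surfaces and their M\"obius images are the basic examples.

Meeks, P\'erez and Ros \cite{MPR} proved that a complete connected embedded minimal surface in $\R^3$ has finite total curvature as soon as $|A|\le C/d(x,x_0)$ for some constant $C$. Here $A$ is the second fundamental form and $d$ is the intrinsic distance. Li and Yin \cite{LY} asked whether this holds for Willmore surfaces. They proved that a connected properly embedded Willmore surface with $\limsup_{|x|\to\infty}|x||A|$ below a universal constant has finitely many ends. They obtained $\norm{A}_{L^2}<\infty$ under one of two further hypotheses: that there is only one end, or that $|x||A|\to0$.

In this paper we remove these further hypotheses and then settle the question. The results are as follows.

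\begin{thm}\label{thm:small}
There is a universal constant $\epsilon_0>0$ with the following property. Let $\Sigma\subset\R^3$ be a connected properly embedded Willmore surface with
\begin{equation}\label{eqn:small}
\limsup_{|x|\to+\infty}|x||A|<\epsilon_0 .
\end{equation}
Then $\Sigma$ has finitely many ends, $|A|=O(|x|^{-2})$, and $\norm{A}_{L^2(\Sigma)}<+\infty$.
\end{thm}

\begin{thm}\label{thm:large}
There exist a connected properly embedded Willmore surface $\Sigma\subset\R^3$, a point $x_0\in\Sigma$ and a constant $C$ such that
\begin{enumerate}
\item $\Sigma$ has one end, and $\operatorname{Area}(\Sigma\cap B_r)\le Cr^2$ for all $r>0$;
\item $|A|(x)\le C/(1+d(x,x_0))$ on $\Sigma$, so that $|x||A|$ is bounded;
\item $\Sigma$ has infinite genus and $\norm{A}_{L^2(\Sigma)}=+\infty$.
\end{enumerate}
\end{thm}

Inverting this surface at a point which does not lie on it gives the following.

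\begin{cor}\label{cor:sing}
There is a bounded connected Willmore surface of finite area, properly embedded in $\R^3\setminus\{0\}$, on which $|x||A|$ is bounded and which has infinite genus in every neighborhood of the origin.
\end{cor}

The rate in Theorem \ref{thm:small} is attained by the catenoid, and Theorem \ref{thm:large} shows that $\epsilon_0$ cannot be taken arbitrarily large. We do not determine the best $\epsilon_0$, nor whether there is a counterexample of finite genus. The closest earlier examples are those of Li, Yin and Zhou \cite{LYZ}. They have arbitrarily small $|x||A|$ and infinite total curvature, but they are singular at the origin. They show that Theorem \ref{thm:small} fails for a single end considered in isolation.

As in \cite{LY1,LY}, the obstruction to decay on an end is its rotational residue. The new point in Theorem \ref{thm:small} is that disjoint ends have the same residue to leading order. Since the residues add up to zero, the obstruction disappears.

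Theorem \ref{thm:large} is proved by gluing. For large $m$ the Lawson surface $\xi_{m-1,k-1}$ resolves the intersection of $k$ spheres which meet at equal angles along a circle; see \cite{Law,Kar} and the survey \cite{Kap} of desingularization constructions. We take an infinite configuration of coaxial spheres in which every intersection is of this kind, and insert a M\"obius image of a Lawson surface at each one. The error is exponentially small in $m$. We choose the configuration to be infinitesimally rigid, and this makes the inverse of the linearized operator polynomially bounded in $m$. The argument needs a quantitative stability estimate for $\xi_{m-1,k-1}$ under symmetric variations (Proposition \ref{pro:stable}). For $k=2$, the index and nullity of these surfaces were found by Kapouleas and Wiygul \cite{KW1}, and their Willmore stability was proved by Kusner and Wang \cite{KuW}. Our use of Killing fields, nodal domains and Neumann bracketing follows \cite{KW1} and \cite{MR}.

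Section \ref{sec:pre} collects background material, and Theorem \ref{thm:small} is proved in Section \ref{sec:decay}. Section \ref{sec:lawson} is devoted to the Lawson surfaces. Theorem \ref{thm:large} is proved in Section \ref{sec:glue}, apart from an elementary construction in the hyperbolic plane which is given in the appendix.

\section{Preliminaries}\label{sec:pre}

This section fixes notation and records the facts on which the later sections rely.

\subsection{The Willmore functional and its residues}
Let $\n$ be the unit normal, $H=\operatorname{tr}A$, and $A^\circ$ the trace-free part of $A$. By the Gauss--Bonnet theorem, Willmore surfaces are the critical points of
\[
\W=\int|A^\circ|^2dV ,
\]
whose integrand is invariant under conformal changes of the ambient metric. They solve $\Delta H+|A^\circ|^2H=0$. For a closed surface in $S^3$ we have $\W=2\int(1+H^2/4)-4\pi\chi$. Hence the second variation at a closed minimal surface in $S^3$ is (see \cite{Wei})
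\begin{equation}\label{eqn:second}
\delta^2\W(u)=\int (Ju)(Ju+2u),\qquad J=\Delta+|A|^2 .
\end{equation}
Solutions of $(J+2)u=0$ are called Jacobi fields.

For a closed curve $\gamma\subset\Sigma\subset\R^3$ with conormal $\nu$, and a Killing field $X$, the residue is
\begin{equation}\label{eqn:res}
\tau(\gamma,X)=\int_\gamma 2H\,\partial_\nu(X\cdot\n)-2(X\cdot\n)\,\partial_\nu H+H^2\,X\cdot\nu\;ds .
\end{equation}
This is the boundary term in the first variation of $\int H^2$. So the residues of the boundary curves of a compact Willmore surface add up to zero (see also \cite{LY1}).

\subsection{Graph lemma}
For a properly embedded surface $\Sigma\subset\R^3$ we put
\[
\mu(x)=|x||A|+\frac{|x\cdot\n|}{|x|},\qquad \bar\mu(r)=\sup_{\Sigma\setminus B_r}\mu .
\]
The next lemma uses the convexity of $|x|^2$ along geodesics, as in \cite{BJM}.

\begin{lem}\label{lem:tilt}
If $\Sigma$ is connected and $\limsup|x||A|<\epsilon\le1/2$, then $\bar\mu(r)\le4\epsilon$ for large $r$.
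\end{lem}
\begin{proof}
Choose $R$ such that $\Sigma$ meets $B_R$ and $|x||A|\le\epsilon$ outside $B_R$. Given $x\in\Sigma\setminus\bar B_R$, let $\gamma:[0,l]\to\Sigma$ be a shortest unit speed path from $\Sigma\cap\bar B_R$ to $x$. Then $(|\gamma|^2)'(0)\ge0$ and $(|\gamma|^2)''=2+2(\gamma\cdot\n)A(\gamma',\gamma')\ge1$, so $l\le2|x|$. Also $|(\gamma\cdot\n)'|\le|\gamma||A|\le\epsilon$. Therefore $|x\cdot\n|\le R+2\epsilon|x|$.
\end{proof}

If $\bar\mu(r)<1$, then $|x|$ has no critical point outside $B_r$, and $\Sigma\setminus B_r$ is a finite union of annuli. The following lemma is a quantitative form of \cite[Section 4.2]{LY}, from which the crossing argument is taken. We write $x=(y,x_3)$.

\begin{lem}\label{lem:graph}
Let $L>2$, and let $\Sigma$ be Willmore with $\bar\mu(1/4L)\le\delta$, where $\delta$ is small in terms of $L$. After a rotation which depends only on $\Sigma\cap\partial B_1$, each component of $\Sigma\setminus B_{1/4L}$ contains the graph of a function $u$ on $\{1/L\le|y|\le L\}$ with $\norm{u}_{C^j}\le C(j,L)\delta$ for all $j$. These graphs cover $\Sigma\cap\{2/L\le|x|\le L/2\}$.
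\end{lem}
\begin{proof}
The curves $\Sigma\cap\partial B_1$ have geodesic curvature at most $2\delta$ in $\partial B_1$. So every arc of length $4\pi$ is $C\delta$-close in $C^1$ to the great circle tangent to it at its midpoint. If two of these great circles made an angle much larger than $C\delta$, the two arcs would cross, contrary to embeddedness. Hence all the curves are $C\delta$-close in $C^1$ to one great circle, which we rotate into $\{x_3=0\}$. Being embedded, each curve winds around it once.

Along the gradient lines of $|x|$ we have $|d\n|\le2\delta\,d|x|/|x|$. Thus $|\n\mp e_3|+|x_3|\le C(L)\delta$ on $\{1/4L\le|x|\le4L\}$. This gives the graphs and the $C^2$ bound. The higher bounds follow from Schauder estimates, applied alternately to $\Delta H=-|A^\circ|^2H$ and to the prescribed mean curvature equation.
\end{proof}

\subsection{The Lawson surfaces}\label{sub:law}
Write $S^3=\{(z,w)\in\C^2:|z|^2+|w|^2=1\}$, $\theta=\arg z$ and $\varphi=\arg w$. For integers $m\ge3$ and $k\ge2$ let $\Omega$ be the tetrahedron $\{0\le\theta\le\pi/m,\ 0\le\varphi\le\pi/k\}$. Let $\Gamma$ be the quadrilateral formed by its four edges on which both $\theta$ and $\varphi$ are constant. Put $\rho_0(z,w)=(\bar z,\bar w)$, and let $\rho_1$ and $\rho_2$ be the reflections in the great spheres containing $\{\varphi=\pi/2k\}$ and $\{\theta=\pi/2m\}$ respectively.

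\begin{thm}[{\cite{Law}, \cite[Section 3]{KW2}}]\label{thm:law}
The curve $\Gamma$ bounds a unique compact connected minimal surface $D\subset\Omega$. It is an embedded disk of least area, it meets $\partial\Omega$ only in $\Gamma$, and it is invariant under $\rho_1$ and $\rho_2$. Repeated reflection in the boundary arcs yields a closed embedded minimal surface $\Lambda=\xi_{m-1,k-1}$ of genus $(m-1)(k-1)$, made of $2mk$ copies of $D$.
\end{thm}

The two mirrors cut $D$ into four triangles. Let $T=D\cap\{\theta\le\pi/2m,\ \varphi\le\pi/2k\}$. Its vertices are $P=(1,0)$, $Q=(0,1)$ and the center $O$ of $D$. Its sides are $\sigma_0=PQ$, $\sigma_1=PO$ and $\sigma_2=QO$, and $\sigma_i$ is fixed by $\rho_i$. The images of $T$ under the group generated by the $\rho_i$ tile $\Lambda$. Comparing $D$ with the union of the faces $\{\varphi=0\}$ and $\{\varphi=\pi/k\}$ gives
\begin{equation}\label{eqn:area}
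\operatorname{Area}(D)\le2\pi/m,\qquad \operatorname{Area}(\Lambda)\le4\pi k .
\end{equation}

We also use two facts on stable two-sided minimal surfaces. In $S^3$ they satisfy $|A|\le C/\min(1,\rho)$ at intrinsic distance $\rho$ from the boundary \cite{Sch}. In $\R^3$ the complete ones are planes \cite{FCS}.

\section{The decay of the curvature on the ends}\label{sec:decay}

In this section we prove a decay estimate for all the ends at once and deduce Theorem \ref{thm:small}.

\subsection{A decay lemma}

\begin{pro}\label{pro:decay}
There exist $\epsilon_1>0$ and $L>1$ such that, for every properly embedded Willmore surface in $\R^3$, $\bar\mu(r)\le\epsilon_1$ implies $\bar\mu(Lr)\le\frac12\bar\mu(r)$.
\end{pro}
\begin{proof}
Suppose not. After scaling we find surfaces $\Sigma_k$, numbers $0<\delta_k\le1/k$ and points $x_k\in\Sigma_k\cap\partial B_1$ such that $\mu\le\delta_k$ outside $B_{1/k}$ and $\mu(x_k)>\delta_k/2$. By Lemma \ref{lem:graph} we may assume that, over annuli which exhaust $\R^2\setminus\{0\}$, the ends of $\Sigma_k$ are the graphs of functions
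\[
u_{k,1}<\dots<u_{k,N_k},
\]
and that the $u_{k,i}/\delta_k$ are locally bounded in every $C^j$, uniformly in $i$ and $k$. No bound on $N_k$ is assumed.

The linearized Willmore equation is $\Delta^2u=0$. So a subsequential limit $u$ of functions $u_{k,i_k}/\delta_k$ is biharmonic on $\R^2\setminus\{0\}$. The bound on $x\cdot\n$ gives $|u-y\cdot\nabla u|\le|y|$. The $l$-th Fourier coefficient of a biharmonic function is a combination of $r^{\pm l}$ and $r^{2\pm l}$, with logarithmic factors at repeated exponents. Only the exponent $1$ is compatible with this bound. Hence
\begin{equation}\label{eqn:limit}
u=b\cdot y+(e\cdot y)\log|y|\qquad\text{for some } b,e\in\R^2 .
\end{equation}

Pass to a subsequence along which both $u_{k,1}/\delta_k$ and $u_{k,N_k}/\delta_k$ converge. The two limits are ordered, and by \eqref{eqn:limit} both have mean zero on every circle $|y|=r$. So they coincide. It follows that $u_{k,i}/\delta_k$ converges smoothly to one and the same function \eqref{eqn:limit}, uniformly in $i$.

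Take the Killing field $X=(-x_3e,\ e\cdot y)$, and let $\gamma_{k,i}$ be the intersection of the $i$-th graph with $\partial B_1$. On each graph $X\cdot\n\to e\cdot y$ and $H/\delta_k\to\Delta u=2(e\cdot y)/|y|^2$. By \eqref{eqn:res},
\[
\frac{\tau(\gamma_{k,i},X)}{\delta_k}\longrightarrow 8\int_{|y|=1}(e\cdot y)^2\,ds=8\pi|e|^2
\]
uniformly in $i$. The curves $\gamma_{k,i}$ together bound $\Sigma_k\cap B_1$, so their residues add up to zero. This forces $e=0$. Then $u$ is linear and $\mu(x_k)/\delta_k\to0$, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm:small}}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Assume $\epsilon_1<1$ and take $\epsilon_0=\epsilon_1/4$. By Lemma \ref{lem:tilt}, $\Sigma$ has finitely many ends and $\bar\mu(r)\le\epsilon_1$ for large $r$. Iterating Proposition \ref{pro:decay} gives $\bar\mu(r)\le Cr^{\beta-1}$ for some $\beta\in(0,1)$, which we may take irrational. The planes given by Lemma \ref{lem:graph} at dyadic scales then converge geometrically. So each end is the graph of a function $u$ over the exterior of a disk in the limit plane, and $u=O(r^\beta)$. Here $r=|y|$, and $O(r^\beta)$ includes the bounds $|\nabla^ju|\le C_jr^{\beta-j}$.

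The Willmore operator for graphs is odd in $u$, so its nonlinear terms are at least cubic. Hence $\Delta^2u=O(r^{\beta'-4})$ with $\beta'=3\beta-2$. As $\beta'$ is not an integer, separation of variables gives $u_1=O(r^{\beta'})$ with $\Delta^2u_1=\Delta^2u$. The biharmonic function $u-u_1$ grows sublinearly, so it equals $c\log r+O(1)$. If $\beta'>0$, we replace $\beta$ by $\beta'$ and repeat. Each step triples $1-\beta$, so eventually $\beta'<0$ and $u=c\log r+O(1)$. Thus $|A|=O(r^{-2})$ on each end, and $\norm{A}_{L^2}<\infty$.
\end{proof}

\section{The stability of the Lawson surfaces}\label{sec:lawson}

We keep the notation of Section \ref{sub:law}. From now on $k$ is fixed and $m$ is large. The letters $c$ and $C$ denote positive constants independent of $m$, which may change from line to line.

\subsection{Three positive Jacobi fields}
We use the linear functions
\[
h=\operatorname{Im}w,\quad y=\operatorname{Im}z,\quad a=\operatorname{Re}(ze^{-i\pi/2m}),\quad b=\operatorname{Re}(we^{-i\pi/2k}),
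\]
and write $\partial_h,\partial_y,\partial_a,\partial_b$ for their gradients in $\R^4$. Since $D\subset\Omega$, we can orient $\Lambda$ so that along $\sigma_0$
\[
\n=\cos\beta\,\partial_h-\sin\beta\,\partial_y,\qquad 0\le\beta\le\pi/2 .
\]
Here $\beta=\pi/2$ at $P$ and $\beta=0$ at $Q$. Three Killing fields of $S^3$ give the Jacobi fields
\[
\psi_0=(a\partial_b-b\partial_a)\cdot\n,\qquad \psi_1=(0,iw)\cdot\n,\qquad \psi_2=-(iz,0)\cdot\n .
\]
Each $\psi_i$ is even under $\rho_j$ for $j\ne i$, and for $i=1,2$ it is odd under $\rho_i$. On $\sigma_0$,
\begin{equation}\label{eqn:arc}
\psi_0=a\cos\beta\sin\tfrac{\pi}{2k}+b\sin\beta\sin\tfrac{\pi}{2m},\qquad \psi_1=|w|\cos\beta,\qquad \psi_2=|z|\sin\beta .
\end{equation}
Define the wing $V$ and the slice $S$ by
\[
V=\Lambda\cap\{w\ne0,\ |\varphi|<\pi/2k\},\qquad S=\Lambda\cap\{z\neq0,\ |\theta|<\pi/2m\}.
\]

\begin{lem}\label{lem:pos}
The functions $\psi_0,\psi_1,\psi_2$ are positive on $D\setminus\Gamma$, $V$, $S$ respectively. In particular these three domains are stable. If $f\in H^1(T)$ vanishes on $\sigma_i$, then
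\begin{equation}\label{eqn:picone}
\int_T\psi_i^2\,|\nabla(f/\psi_i)|^2\le\int_T|\nabla f|^2-(|A|^2+2)f^2 .
\end{equation}
\end{lem}
\begin{proof}
The disk $D$ is stable, and by \eqref{eqn:arc} $\psi_0>0$ on its open edges. Green's formula and the Hopf lemma then rule out a positive Jacobi field vanishing on $\Gamma$. So $D$ is strictly stable, and the maximum principle for $J+2$ holds on its subdomains. This gives $\psi_0>0$ inside $D$. It also gives $\psi_1\ge0$ on $D\cap\{\varphi\le\pi/2k\}$, and hence on $V$ by reflection. Since $\psi_1(Q)=1$, we get $\psi_1>0$ on $V$. The argument for $\psi_2$ is the same.

Thus $\psi_i$ is positive on $T\setminus\sigma_i$ and satisfies the Neumann condition on the other two sides. Integration by parts gives equality in \eqref{eqn:picone} when $f$ vanishes near $\sigma_i$. The general case follows by approximation.
\end{proof}

\subsection{The shape of the surface}

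\begin{lem}\label{lem:shape}
There is a constant $R$ such that the following hold for large $m$.
\begin{enumerate}
\item $|\nabla^jA|\le C_jm^{j+1}$, and the normal exponential map of $\Lambda$ is injective up to distance $c/m$.
\item $V_R=V\cap\{|w|\ge R/m\}$ is a graph $\varphi=\varphi(z)$, and $\psi_1\ge|w|/2$ on it. For fixed $\delta>0$, the function $\varphi$ and each of its derivatives are $O(e^{-cm})$ on $\{|w|\ge\delta\}$, with $c$ depending on $\delta$.
\item $T\setminus V_R$ lies within intrinsic distance $C/m$ of $P$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A point of $T$ is at distance at least $c|w|$ from $\Gamma$ or from $\partial V$, according as $\varphi\ge\pi/4k$ or not. Likewise it is at distance at least $c|z|/m$ from $\Gamma$ or from $\partial S$. By Lemma \ref{lem:pos} and \cite{Sch}, $|A|\le C/|w|$ and $|A|\le Cm/|z|$. Hence $|A|\le Cm$, and the derivative bounds follow by elliptic regularity.

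The injectivity statement is Frankel's argument \cite{Fra}. If injectivity first failed before the focal distance, two sheets of parallel surfaces would touch, each with mean curvature vector pointing strictly toward the other. This is impossible.

(2) We first show that $h\le C/m$ on $T$. Let the maximum $\rho>0$ of $h$ on $T$ be attained at $p$. By the reflection symmetries, $p$ is a critical point on $\Lambda$ of $h$ if $p\notin\sigma_1$, and of $b$ if $p\in\sigma_1$. So $\n(p)$ lies in the span of $p$ and $\partial_h$, or of $p$ and $\partial_b$. In both cases the $z$-component of $\n(p)$ is a real multiple of $z$. Therefore $|\n\cdot\partial_y|\le\pi/2m$ and
\[
|\nabla y|^2=1-y^2-(\n\cdot\partial_y)^2\ge1/4\qquad\text{at }p .
\]
The intrinsic ball of radius $\rho$ about $p$ lies in $D$, so $|\nabla^2y|\le1+|A|\le C/\rho$ on the ball of half that radius. Hence $y$ increases by $c\rho$ along a geodesic in $D$. Since $0\le y\le\pi/m$ on $D$, we get $\rho\le C/m$.

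If $R$ is large, it follows that the intrinsic ball of radius $c|w|$ about a point of $V_R$ lies in $V$. On this ball $|h|\le C/m$ and $|\nabla^2h|\le C/|w|$, so $|\nabla h|\le CR^{-1/2}$ at its center. Thus $\n$ is close to $\pm\partial_h$ and $\varphi$ is small on $V_R$, which gives $\psi_1\ge|w|/2$. The projection $(z,w)\mapsto z$ is then a covering map from $V_R$ to a disk, with only $Q$ over the center. So $V_R$ is a graph, uniformly bi-Lipschitz to a round cap.

Consequently $\int f^2\le Cm^{-2}\int|\nabla f|^2$ on $T\cap V_R$ whenever $f=0$ on $\sigma_0$. The function $h$ satisfies $\Delta h=-2h$, vanishes on $\sigma_0$, and satisfies the Neumann condition on $\sigma_2$. With $\zeta=\min(m|w|-R,1)e^{cm|w|}$ we therefore have
\[
\int_{T\cap V_R}|\nabla(\zeta h)|^2=\int_{T\cap V_R}(2\zeta^2+|\nabla\zeta|^2)h^2 .
\]
For small $c$ the Poincar\'e inequality yields $\int\zeta^2h^2\le C$. Elliptic estimates on $\{|w|\ge\delta/2\}$, where $|A|\le C/\delta$, finish the proof of (2).

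(3) The set $T\setminus V_R$ is connected, because $T\cap V_R$ is attached to it along a single arc. It lies in an ambient ball of radius $C/m$ about $P$. By \eqref{eqn:area} and the monotonicity formula, $\Lambda$ has area at most $Cm^{-2}$ in the ball of twice that radius. By (1), each intrinsic disk of radius $c/m$ has area at least $cm^{-2}$. So boundedly many such disks cover $T\setminus V_R$.
\end{proof}

\subsection{A spectral gap}
Let $K=T\cup\rho_0T$.

\begin{lem}\label{lem:kite}
For large $m$, the second Neumann eigenvalue of $-J$ on $K$ is larger than $2+m^{-2}$.
\end{lem}
\begin{proof}
Suppose that this eigenvalue $\lambda$ is at most $2+m^{-2}$ along a sequence $m\to\infty$. Choose an eigenfunction $\phi$ which is even or odd under $\rho_0$, and extend it to $\Lambda$ by reflection. By Courant's theorem it has exactly two nodal domains in $K$.

If $\phi$ is odd, it vanishes on $\sigma_0$ and we may assume $\phi\ge0$ on $T$. If $\phi$ is even, the sets $T\cap\{\phi>0\}$ and $T\cap\{\phi<0\}$ are connected. They cannot both meet all three open sides of $T$. Otherwise these two sets, the exterior of the triangle and its three sides would give a planar drawing of the graph $K_{3,3}$. So in either case, after a change of sign, $\phi^+=\max(\phi,0)$ is not identically zero on $T$ and vanishes on some $\sigma_i$. We may assume that $i$ and the parity do not depend on $m$, and that $i=0$ in the odd case. Testing the equation with $\phi^+$ and using \eqref{eqn:picone}, we get $\lambda\ge2$ and
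\begin{equation}\label{eqn:almost}
\int_T\psi_i^2\,|\nabla(\phi^+/\psi_i)|^2\le m^{-2}\int_T\phi^2 .
\end{equation}

Normalize $\phi$ by $\sup_{T\setminus V_R}|\phi|=1$. On $V_R$ the function $f=\psi_1-R/4m$ is at least $R/4m$, and
\[
(J+\lambda)f=(\lambda-2)\psi_1-\frac{R}{4m}(|A|^2+\lambda)<0 .
\]
The maximum principle for $\phi/f$ gives $|\phi|\le 4mf/R$ on $V_R$. Hence $|\phi|\le C(1+m|w|)$ on $\Lambda$. By \eqref{eqn:area}, the right side of \eqref{eqn:almost} is at most $C/m$.

Now dilate by the factor $m$ about $P$. By Lemma \ref{lem:shape}, a subsequence converges smoothly on intrinsic balls to a complete connected minimal surface $\hat\Lambda$ in $\R^3$, tiled by reflected copies of the limit $\hat T$ of $T$. The functions $\phi,\psi_0,m\psi_1,\psi_2$ converge to Jacobi fields $\hat\phi,\hat\psi_0,\hat\psi_1,\hat\psi_2$, and $\hat\phi\not\equiv0$ by Lemma \ref{lem:shape}(3). At the point $p\in\sigma_0$ with $|w|=R/m$ we have $\cos\beta\ge1/2$, whereas $\beta=\pi/2$ at $P$. So $\hat\Lambda$ is not a plane. By \eqref{eqn:arc}, no $\hat\psi_i$ vanishes identically, and $\hat\psi_0>0$ at the limit $\hat p$ of $p$.

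Suppose that $\hat\phi>0$ somewhere on $\hat T$. The left side of \eqref{eqn:almost} is unchanged by the dilation and by multiplying $\psi_i$ by a constant. So $\hat\phi$ is a positive multiple of $\hat\psi_i$ on an open set, and hence everywhere by unique continuation. For $i=0$ this contradicts $\hat\phi(\hat p)\le0$. For $i=1,2$ it is impossible because $\phi$ is even and $\psi_i$ is odd under $\rho_i$.

Therefore $\hat\phi\le0$ on $\hat T$. In the odd case this gives $\hat\phi\equiv0$, a contradiction. In the even case $-\hat\phi$ is a positive Jacobi field on $\hat\Lambda$. Then $\hat\Lambda$ is stable and hence a plane, again a contradiction.
\end{proof}

Let $\D$ be the dihedral group generated by the reflections in the great spheres containing $\{\theta=\pm\pi/2m\}$. Let $\g$ be the three-dimensional Lie algebra of conformal vector fields on $S^3$ spanned by $(0,iw)$ and the gradients of $\operatorname{Re}w$ and $\operatorname{Im}w$. We write $X^\perp$ for the normal component of $X$.

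\begin{pro}\label{pro:stable}
For large $m$ and every $\D$-invariant $u\in H^2(\Lambda)$,
\[
\delta^2\W(u)\ge m^{-C}\min_{X\in\g}\norm{u-X^\perp}_{H^2(\Lambda)}^2 .
\]
\end{pro}
\begin{proof}
The $\D$-invariant spectrum of $-J$ is the Neumann spectrum on $\bar S$. This domain consists of $2k$ copies of $K$, which are permuted cyclically by $\rho_1\rho_0$. By Lemma \ref{lem:kite} and Neumann bracketing, at most $2k$ eigenvalues are $\le2+m^{-2}$. Let $N:\Lambda\to\C$ be the $w$-component of $\n$, so that $JN=0$. The functions $\operatorname{Re}N$, $\operatorname{Im}N$, $\psi_1$ span $\{X^\perp:X\in\g\}$ and account for the eigenvalues $0,0,2$. We claim that there are $2k-3$ eigenvalues $\le-c/m$.

Put $f_o=\operatorname{Re}N$, $f_e=\operatorname{Im}N$ and $q(f)=\int_K|\nabla f|^2-|A|^2|f|^2$. Since $N\circ\rho_0=-\bar N$, the function $f_o$ is odd and $f_e$ is even under $\rho_0$. Since $N\circ\rho_1=e^{i\pi/k}\bar N$, on $\sigma_1$ we have $f_e=f_o\tan\frac{\pi}{2k}$ and $\operatorname{Re}(\bar N\partial_\nu N)=0$. Also $N\circ\rho_2=N$. Integration by parts gives $q(f_e)+q(f_o)=0$.

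By \eqref{eqn:picone} with $i=0$, we have $q(f_o)\ge2\int_Kf_o^2$. At $O$ the normal is $\pm(a\partial_b-b\partial_a)$ with $b\le C/m$, so $|f_o(O)|\ge c$. Since $|\nabla N|\le Cm$, we conclude that $q(f_o)\ge cm^{-2}$.

For integers $|j|\le k-2$ set
\[
u_j=f_e+it_jf_o\quad\text{on }K,\qquad t_j=\tan\frac{j\pi}{2k}\,\tan\frac{\pi}{2k}\in(-1,1).
\]
On $\sigma_1$ the function $u_j$ is a real multiple of $e^{ij\pi/2k}$, and $u_j\circ\rho_0=\bar u_j$. Hence $u_j$ extends continuously to $\bar S$ by the rule $u_j\circ\rho_1\rho_0=e^{ij\pi/k}u_j$. These $2k-3$ functions belong to distinct characters of the cyclic group. So they are orthogonal both in $L^2$ and for the quadratic form of $-J$. Moreover
\[
q(u_j)=-(1-t_j^2)\,q(f_o)\le-cm^{-2},\qquad \int_K|u_j|^2\le C/m .
\]
This proves the claim.

All $2k$ low eigenvalues are now accounted for. So on the orthogonal complement of $\{X^\perp\}$ every eigenvalue satisfies $\lambda(\lambda-2)\ge cm^{-2}(1+\lambda^2)$. The proposition follows from \eqref{eqn:second} and the estimate $\norm{u}_{H^2}\le m^C(\norm{Ju}_{L^2}+\norm{u}_{L^2})$.
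\end{proof}

\section{A Willmore surface of infinite genus}\label{sec:glue}

The aim of this section is to prove Theorem \ref{thm:large}. In cylindrical coordinates $(r,\theta,x_3)$ on $\R^3$ we have $r^{-2}dx^2=g_\Hy+d\theta^2$, where $\Hy$ is the hyperbolic plane $\{(r,x_3):r>0\}$. Rotating a geodesic of $\Hy$ about the axis produces a round sphere or a plane.

A stereographic projection from a point of $\{z=0\}$ which preserves $\theta$ identifies $S^3$ with $\R^3\cup\{\infty\}$. It identifies $\g$ with the Killing fields of $\Hy$. The circle $\{w=0\}$ lies over a point of $\Hy$, and the hemispheres $\{\varphi=\text{const}\}$ lie over the geodesic rays from that point. We put $t=\log|x|$.

\subsection{The approximate surface}
The following lemma is proved in the appendix. We call the bounded edges of the graph \emph{edges} and the unbounded ones \emph{rays}. For an edge $pq$, let $\tau_{pq}\in\g$ be the unit speed translation along it.

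\begin{lem}\label{lem:net}
There is a connected embedded graph $\mathcal N\subset\Hy$, made of geodesic segments and geodesic rays, with the following properties.
\begin{enumerate}
\item At each vertex $p$, exactly $2k_p$ edges and rays meet at equal angles, where $k_p\in\{2,3,6\}$. The ideal endpoints of the rays are distinct, and none of them is $\infty$.
\item The vertices lie on circles $t=t_i$, where $0=t_0<t_1<\cdots$ and $t_{i+4}=t_i+\ell$. Each circle carries three vertices, joined by two edges. Three further edges join them to the vertices of the next circle. Dilation by $e^\ell$ carries each vertex with $i\ge1$, together with its edges and rays, to another one.
\item Let elements $Y_p\in\g$ be given at the nine vertices with $t_{2i}\le t\le t_{2i+2}$. If $Y_p-Y_q\in\R\tau_{pq}$ for each edge joining two of them, then all the $Y_p$ are equal.
\end{enumerate}
\end{lem}

Fix $0<s_1<s_2<t_1$ and define the shells $Z_j=\{j\ell+s_1\le t\le j\ell+s_2\}$ for $j\ge1$. Let $\cA_j$ be the region between $Z_j$ and $Z_{j+1}$, and let $\cA_0$ be the ball inside $Z_1$. Fix a small $\delta>0$. We require that the hyperbolic disks of radius $3\delta$ about the vertices are disjoint, miss the shells, and meet only the edges and rays at their centers.

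For each vertex $p$, place $\xi_{m-1,k_p-1}$ in $\R^3\cup\{\infty\}$ by a M\"obius map which preserves $\theta$ and takes the hemispheres $\{\varphi=j\pi/k_p\}$ to the $2k_p$ directions of $\mathcal N$ at $p$. Make these choices compatibly with the dilation. Multiply the graph function of each wing by a cutoff which equals $1$ within distance $\delta$ of $p$ and $0$ beyond distance $2\delta$. Call the resulting closed surface $\Lambda_p$, and let $C_p$ be its part over the disk of radius $2\delta$. By Lemma \ref{lem:shape}, $\Lambda_p$ is $O(e^{-cm})$-close to the Lawson surface in every $C^j$. The set $\Lambda_p\setminus C_p$ consists of exactly round caps.

Let $M'$ be the surface of revolution over the part of $\mathcal N$ outside these disks, with the ends of the rays filled in on the axis. Then
\[
M=M'\cup\bigcup_pC_p
\]
is a smooth, connected, properly embedded, $\D$-invariant surface in $\R^3$. Let $M_p\subset M\cap\Lambda_p$ be the union of $C_p$, the parts of $M'$ over the rays at $p$, and the parts over the nearer halves of the edges at $p$.

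We measure everything with a radial conformal metric $\bar g$ on $\R^3$ which equals $|x|^{-2}dx^2$ for $|x|\ge1/2$. For this metric $M$ satisfies the bounds of Lemma \ref{lem:shape}(1). Fix a Euclidean norm on $\g$, and let $|X|_j$ be the norm of $X$ after dilating by $e^{-j\ell}$. Consecutive norms are uniformly equivalent.

\subsection{The functional}
Small M\"obius motions can accumulate along the chain, so we include them among the unknowns. Let $\chi_j$ be a radial cutoff which passes from $0$ to $1$ in the interior of $Z_j$, the same for all $j$ up to dilation. For a sequence $\eta=(\eta_j)_{j\ge1}$ in $\g$ with $\sup|\eta_j|_j$ small, define
\[
\Theta_j(x)=\exp(\chi_j(x)\eta_j)\,x,\qquad \Psi_\eta=\lim_{j\to\infty}\Theta_1\circ\dots\circ\Theta_j .
\]
Each $\Theta_j$ is a diffeomorphism of $S^3$. It is the identity inside $Z_j$ and a M\"obius map outside $Z_j$. So $\Psi_\eta:\R^3\to S^3$ is a $\D$-equivariant embedding. With $g_0=\mathrm{id}$ and $g_j=e^{\eta_1}\cdots e^{\eta_j}$, we have
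\begin{equation}\label{eqn:psi}
\Psi_\eta=g_j\ \text{ on }\cA_j,\qquad \Psi_\eta=g_{j-1}\circ\Theta_j\ \text{ on }Z_j .
\end{equation}
For a small $\D$-invariant function $v$ on $M$, let $M_v$ be its normal graph. We look for $U=(v,\eta)$ such that $\Psi_\eta(M_v)$ is Willmore.

To remove the redundancy between $v$ and $\eta$, choose rotationally symmetric bump functions $\zeta_j\ge0$ on $M'\cap\cA_j$, $j\ge0$, which are dilates of each other. We require $\zeta_j$ to be positive somewhere over each of two edges lying on different geodesics. Let $\pi_jv$ be the element $X\in\g$ which minimizes $\int\zeta_j(v-X^\perp)^2$. Then $\pi_j$ is linear and $\pi_j(X^\perp)=X$. Consider
\[
\mathcal F(v,\eta)=\W\bigl(\Psi_\eta(M_v)\bigr)+\frac12\sum_{j\ge0}|\pi_jv|_j^2 .
\]
Its value is infinite, but its derivatives in compactly supported directions are well defined. Indeed, by \eqref{eqn:psi} and conformal invariance, the integrand of $\W$ depends on $\eta_j$ only in $Z_j$. These derivatives define a gradient map
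\[
\Phi:\ \mathcal X=C^{4,\alpha}(M)^{\D}\times\ell^\infty\longrightarrow\mathcal Y=C^{0,\alpha}(M)^{\D}\times\ell^\infty
\]
on a ball of radius $m^{-C}$ about the origin. Here $\alpha=1/2$, the H\"older norms are uniform over $M$, and $\ell^\infty$ has the norm $\sup|\eta_j|_j$. The map $\Phi$ is given locally by smooth expressions in $\eta_j$, $\pi_jv$ and the $4$-jet of $v$. Hence on this ball
\begin{equation}\label{eqn:error}
\norm{D^2\Phi}\le m^C,\qquad\text{and}\qquad \norm{\Phi(0)}_{\mathcal Y}\le e^{-cm}.
\end{equation}
The second bound holds because $M$ is Willmore outside the cutoff regions and umbilic in the shells.

\subsection{Estimate on the Hessian}
Let $\cH$ be the Hessian of $\mathcal F$ at the origin, and put $\norm{U}^2=\norm{v}_{H^2(M)}^2+\sum|\eta_j|_j^2$. On a round piece, let $\cD u$ denote the variation of $A^\circ$ under the normal field $u\n$. It vanishes for $u=X^\perp$ with $X\in\g$, and $\int|\cD u|^2$ depends only on the vector field $u\n$ and the conformal class. Over an edge with arc length $s$, in the metric $g_\Hy+d\theta^2$,
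\begin{equation}\label{eqn:D}
|\cD u|^2=\tfrac12(u_{ss}-u-u_{\theta\theta})^2+2u_{s\theta}^2 .
\end{equation}
Since $A^\circ=0$ on $M'$, for compactly supported $U$ we have
\begin{equation}\label{eqn:hess}
\cH(U)=\sum_pb_p(v)+2\int_{M'}|\cD u|^2+\sum_j|\pi_jv|_j^2,\qquad u=v+\sum_j\chi_j\eta_j^\perp .
\end{equation}
Here $b_p$ is the second variation of the integral of $|A^\circ|^2$ over $C_p$.

Over an edge we split $u=\bar u+u^*$, where $\bar u$ is the mean in $\theta$. This splitting is orthogonal for the integral of \eqref{eqn:D}. By $\D$-invariance, $u^*$ contains only frequencies $|l|\ge m$.

\begin{lem}\label{lem:cut}
Fix $s_0>0$, and let $u^*$ be as above on $[0,s_0]\times S^1$. All norms below are $L^2$ norms.
\begin{enumerate}
\item Over each interval of length at least $1/m$,
\[
\norm{\nabla^2u^*}+m\norm{\nabla u^*}+m^2\norm{u^*}\le C\norm{\cD u^*}.
\]
\item For large $m$ there is a cutoff $\chi(s)$, equal to $1$ near $0$ and to $0$ near $s_0$, such that $\norm{\cD(\chi u^*)}^2\le(1+e^{-cm})\norm{\cD u^*}^2$.
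\end{enumerate}
\end{lem}
\begin{proof}
For the $l$-th Fourier coefficient $f$, the form \eqref{eqn:D} controls $lf'$ and $f''+(l^2-1)f$. Divide the interval into pieces of length comparable to $1/|l|$. On each piece, test the second expression against a bump function and apply the Poincar\'e inequality. This controls $l^2f$, and then $f''$, which proves (1).

For (2), divide $[0,s_0]$ into $n=\lfloor ms_0\rfloor$ equal intervals $I_1,\dots,I_n$. Let $E_i$ be the integral of $|\cD u^*|^2$ over $I_i$, and let $S_i=E_i+\dots+E_n$. By (1), cutting off inside $I_i$ replaces the contribution $S_i$ by at most $C_0E_i$, for a fixed $C_0>1$. If $C_0E_i\le S_i$ for some $i$, we cut there. Otherwise $S_{i+1}\le(1-1/C_0)S_i$ for all $i$. Then $E_n\le(1-1/C_0)^{n-1}S_1$, and we cut in $I_n$.
\end{proof}

\begin{pro}\label{pro:coercive}
For large $m$ and all $\D$-invariant $U\in H^2\times\ell^2$, we have $\cH(U)\ge m^{-C}\norm{U}^2$.
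\end{pro}
\begin{proof}
We may assume that $U$ has compact support.

\textbf{Step 1: comparison with the Lawson surfaces.}
For a vertex $p$ in $\cA_j$ put $u_p=u-(\eta_1+\dots+\eta_j)^\perp$. Then $u_p=v$ on $C_p$, and $\sum_p\norm{u_p}^2_{H^2(M_p)}\le m^C\norm{U}^2$.

We pass from $u_p$ to a function $\tilde u_p$ on $\Lambda_p$ as follows. It equals $u_p$ on $C_p$ and over the rays. Over each half edge we cut off $u_p^*$ by Lemma \ref{lem:cut}(2). We continue $\bar u_p$ beyond the midpoint as the solution of $f''=f$ with the same Cauchy data. This solution has the form $X^\perp$, so it extends smoothly across the axis and is annihilated by $\cD$. Moreover $\norm{\tilde u_p}_{H^2}\le m^C\norm{u_p}_{H^2(M_p)}$, where on $\Lambda_p$ we use the round metric of the Lawson surface.

The second variation of $\W$ at $\Lambda_p$ is
\[
B_p(f)=b_p(f)+2\int_{\Lambda_p\setminus C_p}|\cD f|^2 .
\]
By \eqref{eqn:hess} and Lemma \ref{lem:cut}(2),
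\[
\sum_pB_p(\tilde u_p)+\sum_j|\pi_jv|_j^2\le\cH(U)+e^{-cm}\norm{U}^2 .
\]
The coefficients of $B_p$ differ by $O(e^{-cm})$ from those of the second variation at the Lawson surface. So Proposition \ref{pro:stable} provides $X_p\in\g$ with
\begin{equation}\label{eqn:Bp}
B_p(\tilde u_p)\ge m^{-C}\norm{\tilde u_p-X_p^\perp}_{H^2(\Lambda_p)}^2-e^{-cm}\norm{\tilde u_p}^2_{H^2(\Lambda_p)} .
\end{equation}
Fix $c_0>0$ smaller than all the exponents $c$ above. We call a quantity \emph{controlled} if it is at most $m^C(\cH(U)+e^{-c_0m}\norm{U}^2)$. We have shown that $\sum\norm{\tilde u_p-X_p^\perp}_{H^2}^2$ and $\sum|\pi_jv|_j^2$ are controlled.

\textbf{Step 2: the edges.}
By the formula for $B_p$ and \eqref{eqn:Bp},
\[
-b_p(v)\le2\int_{\Lambda_p\setminus C_p}|\cD(\tilde u_p-X_p^\perp)|^2+e^{-cm}\norm{\tilde u_p}_{H^2}^2 .
\]
So \eqref{eqn:hess} shows that $\int_{M'}|\cD u|^2$ is controlled. On $M_p$ the functions $u_p$ and $\tilde u_p$ differ only in their oscillating parts over the half edges, and Lemma \ref{lem:cut}(1) bounds $u_p^*$ there. For $p$ in $\cA_j$ put $Y_p=X_p+\eta_1+\dots+\eta_j$. It follows that
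\begin{equation}\label{eqn:local}
\sum_p\norm{u-Y_p^\perp}^2_{H^2(M_p)}\quad\text{is controlled.}
\end{equation}

\textbf{Step 3: rigidity.}
Over an edge $pq$, the map $X\mapsto X^\perp$ sends $\g$ onto the solutions of $f''=f$, with kernel $\R\tau_{pq}$. Compare the Cauchy data of $\bar u$ at the midpoint from the two sides. By \eqref{eqn:local}, $\sum_{pq}\operatorname{dist}(Y_p-Y_q,\R\tau_{pq})^2$ is controlled, where near $\cA_j$ we use the norm $|\cdot|_j$. Lemma \ref{lem:net}(3) is a statement of finite-dimensional linear algebra, and up to dilation only finitely many configurations occur in it. Hence $\sum_{pq}|Y_p-Y_q|^2$ is controlled.

Choose a vertex in each $\cA_j$, and call its two vector fields $X_j$ and $Y_j$. The set $M\cap(Z_j\cup\cA_j)$ is covered by pieces $M_p$ whose vertices are a bounded number of edges away from the chosen one. On this set
\[
u-Y_j^\perp=v-X_j^\perp-(1-\chi_j)\eta_j^\perp ,
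\]
where $Z_0$ is empty and $\eta_0=0$. So the sum over $j$ of the squared $H^2$ norms of these functions is controlled. Applying $\pi_j$ shows that $\sum|\pi_jv-X_j|_j^2$ is controlled, and hence so is $\sum|X_j|_j^2$. Since $\eta_j=(Y_j-Y_{j-1})-(X_j-X_{j-1})$, the same holds for $\sum|\eta_j|_j^2$, and finally for $\norm{v}_{H^2}^2$. Thus $\norm{U}^2$ is controlled. For large $m$ the exponentially small term can be absorbed.
\end{proof}

\begin{cor}\label{cor:inverse}
For large $m$, the operator $D\Phi(0):\mathcal X\to\mathcal Y$ has a right inverse $G$ with $\norm{G}\le m^C$.
\end{cor}
\begin{proof}
We use exponential weights in the manner of Combes and Thomas \cite{CT}. For compactly supported $f\in\mathcal Y$, Proposition \ref{pro:coercive} gives a unique invariant $U\in H^2\times\ell^2$ with $D\Phi(0)U=f$.

Given $t_*\ge0$ and $\epsilon\in(0,1)$, let $\omega=\exp(-\epsilon\sqrt{1+(t-t_*)^2})$, with $t$ modified to be smooth and bounded in $B_1$. Let $\omega$ act on $\eta_j$ by its value at $t=j\ell$. Each term of $\cH$ involves only a bounded range of $t$ and has coefficients bounded by $m^C$. Therefore
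\[
\cH(\omega U)\le\cH(U,\omega^2U)+\epsilon m^C\norm{\omega U}^2 .
\]
Take $\epsilon$ to be a sufficiently large negative power of $m$. Proposition \ref{pro:coercive} then gives
\[
\norm{\omega U}\le m^C\norm{\omega f}_{L^2\times\ell^2}\le m^C\norm{f}_{\mathcal Y}.
\]
As $t_*$ is arbitrary, this bounds $\sup|\eta_j|_j$ and the local $H^2$ norms of $v$. The equation for $v$ has principal part a multiple of $\Delta^2$. Schauder estimates on disks of radius $c/m$ now yield $\norm{U}_{\mathcal X}\le m^C\norm{f}_{\mathcal Y}$. For general $f$ we truncate $f$ and pass to the limit, which exists by the weighted estimate.
\end{proof}

\subsection{The proof of Theorem \ref{thm:large}}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Fix a large $m$. By \eqref{eqn:error} and Corollary \ref{cor:inverse}, the map $f\mapsto f-\Phi(Gf)$ is a contraction of a ball of radius $O(e^{-cm})$ in $\mathcal Y$. So there is $U=(v,\eta)$ with $\Phi(U)=0$ and $\norm{U}_{\mathcal X}=O(e^{-cm})$. The function $v$ is smooth by elliptic regularity. The graph $M_v$ is embedded, since $v$ is much smaller than the width $c/m$ of a tubular neighborhood of $M$.

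\emph{The Willmore equation.} We claim that $\pi_jv=0$ for all $j$. Given $X\in\g$, vary $\eta_j$ and $\eta_{j+1}$ so that $g_j$ becomes $g_je^{sX}$ while the other $g_i$ stay fixed. For $j=0$ this means varying $\eta_1$ and composing with a global M\"obius map, which does not affect $\mathcal F$. At the same time vary $v$ so that the image $\Psi_\eta(M_v)$ does not move. This variation has compact support and leaves $\W$ unchanged.

Its velocity $\dot v$ vanishes on $\cA_i$ for $i\ne j$, and on the support of $\zeta_j$ it equals $-X^\perp+O(e^{-cm})|X|_j$. Since $\Phi(U)=0$, the element $\pi_jv$ is orthogonal to $\pi_j\dot v$. The map $X\mapsto\pi_j\dot v$ is close to $-\mathrm{id}$ and hence onto, which proves the claim. The first component of $\Phi(U)=0$ now says that $\Psi_\eta(M_v)$ is Willmore.

\emph{Properness.} Let $E_j=\{t\ge j\ell+s_1\}\cup\{\infty\}$. By \eqref{eqn:psi}, the complement of $\Psi_\eta(\R^3)$ in $S^3$ is the intersection of the round balls $g_{j-1}E_j$. Since $e^{\eta_j}E_{j+1}\subset\{t\ge j\ell+s_1+\ell/2\}\cup\{\infty\}$, these balls are nested, and consecutive ones are separated by spherical shells of modulus bounded below. So they shrink to a single point. Compose $\Psi_\eta$ with a M\"obius map which sends this point to $\infty$ and $\Psi_\eta(0)$ to $0$. We obtain a diffeomorphism $\Psi$ of $\R^3$, and $\Sigma=\Psi(M_v)$ is a connected properly embedded Willmore surface.

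\emph{Estimates.} From here on constants may depend on $m$. For large $j$, on the region $\{|t-j\ell|\le3\ell\}$, the map $\Psi$ is a diffeomorphism smoothly close to the identity followed by a M\"obius map $g$. The points $g^{-1}(0)$ and $g^{-1}(\infty)$ lie on opposite sides of the image of that region under the diffeomorphism. Hence, up to dilations of the source and the target, the restrictions of $\Psi$ to $\{|t-j\ell|\le\ell\}$ lie in a compact family of embeddings into $\R^3\setminus\{0\}$. So $\Psi$ is bi-Lipschitz for $\bar g$ and has bounded second derivatives.

It follows that $\Sigma$ has bounded second fundamental form with respect to $\bar g$, which means that $(1+|x|)|A|\le C$. It also has bounded $\bar g$-area in each shell $B_{2r}\setminus B_r$, which gives quadratic area growth. By following $\mathcal N$, every point of $M$ can be joined to a base point by a path in $M$ which is a uniform quasi-geodesic for $\bar g$. The corresponding path in $\Sigma$ from $x_0$ to $x$ has bounded $\bar g$-length in each dyadic shell and stays in $B_{C(1+|x|)}$. Therefore $d(x,x_0)\le C(1+|x|)$, and (2) follows.

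Finally, removing from $M$ the pieces $M_p$ with $t(p)\le t_i$ leaves a connected set for every $i$. So $\Sigma$ has one end. Each $C_p$ has genus $(m-1)(k_p-1)$. By conformal invariance, the corresponding part of $\Sigma$ contributes to $\W$ almost as much as a Lawson surface does. So the genus and $\norm{A}_{L^2(\Sigma)}$ are both infinite.
\end{proof}

\appendix

\section{A rigid network in the hyperbolic plane}

Here we prove Lemma \ref{lem:net}. Let $\mathcal L=\{x_3=0\}$ be the geodesic from $0$ to $\infty$. The function $t$ is arc length on $\mathcal L$, and its level circles are the geodesics perpendicular to $\mathcal L$.

\subsection{The construction}
Given $\kappa>0$, define $\varrho>0$ by $\kappa\sinh\varrho=1$. For $k\ge2$ define $d_k(\kappa)\geq 0$ and $h_k(\kappa)>0$ by
\[
\sinh d_k=\kappa\cos\frac{\pi}{k},\qquad \cosh h_k\,\sin\frac\pi k=\cosh\varrho .
\]
By \cite[Theorem 2.3.1]{Bus}, there is a quadrilateral with three right angles and fourth angle $\pi/k$ whose base has length $d_k$ and whose legs have lengths $\varrho$ and $h_k$. For $k=2$ it degenerates to a segment. Glue two of these along the legs of length $\varrho$. This gives a quadrilateral $\mathcal Q(k,k';\kappa)$ with right angles at the base, summit angles $\pi/k$ and $\pi/k'$, base $d_k+d_{k'}$, and legs $h_k$ and $h_{k'}$.

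Let $(k_i^+,k_i^-)$ be $(3,2),(2,6),(6,3),(2,6)$ for $i\equiv0,1,2,3\pmod4$ respectively. Starting at $t=0$, place the quadrilaterals $\mathcal Q(k_i^+,k_{i+1}^+;\kappa_+)$, $i\ge0$, in a row on one side of $\mathcal L$, with their bases on $\mathcal L$. Place the $\mathcal Q(k_i^-,k_{i+1}^-;\kappa_-)$ on the other side. Adjacent legs match. Since $d_2=0$, the bases on the two sides match exactly when
\begin{equation}\label{eqn:match}
d_3(\kappa_+)=d_6(\kappa_-),\qquad d_6(\kappa_+)=d_6(\kappa_-)+d_3(\kappa_-).
\end{equation}
Applying $\sinh$ turns this system into
\[
\kappa_+=\sqrt3\,\kappa_-,\qquad \sqrt{3+\tfrac34\kappa_-^2}+\sqrt{1+\tfrac34\kappa_-^2}=3 .
\]
It has the solution $\kappa_-^2=13/27$, at which the two square roots are $11/6$ and $7/6$. The left side of the second equation has positive derivative in $\kappa_-$, so the Jacobian of \eqref{eqn:match} is nonzero there.

Let $\Pi$ be the union of all the quadrilaterals. Its interior angles are at most $\pi$, so it is convex. The vertices and edges of $\mathcal N$ are those of the quadrilaterals. We set $k_p=2$ on $\mathcal L$ and $k_p=k_i^\pm$ at the summit vertices. Adjacent edges at $p$ then meet at the angle $\pi/k_p$. At each vertex on $\partial\Pi$ we add rays pointing out of $\Pi$, so as to obtain $2k_p$ equally spaced directions. Property (2) is clear.

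\subsection{The rays are disjoint}
Let $pq$ be an edge on $\partial\Pi$, and let $\mathcal Q$ be the quadrilateral containing it. Reflect the two sides of $\mathcal Q$ adjacent to $pq$ across $pq$. Their images lie on the rays at $p$ and $q$ nearest to $pq$. Those two sides lie on geodesics with a common perpendicular, so these two rays are disjoint and have distinct endpoints. They make angles at most $\pi/2$ with $pq$. Hence their orthogonal projections, ideal endpoints included, are disjoint subintervals of $pq$ containing $p$ and $q$ respectively.

Every ray at $p$ lies between the two extreme rays at $p$. So its nearest point projection to $\Pi$ is contained in the two intervals at $p$. Thus rays from different vertices have disjoint projections, and they are disjoint with distinct endpoints. No ray ends at $\infty$, since $\Pi$ contains the geodesic from each of its points to $\infty$. This proves (1).

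\subsection{Rigidity}
Let the $Y_p$ be as in (3), and write $Y_q-Y_p=\lambda_{pq}\tau_{pq}$. Around each of the four quadrilaterals involved we have $\sum\lambda_{pq}\tau_{pq}=0$. The translations along the base and the two legs span $\g$, so this equation has a one-dimensional space of solutions. One nonzero solution is the derivative in $\kappa$ of the four side lengths of $\mathcal Q(k,k';\kappa)$, since these quadrilaterals close up with fixed angles. So on each quadrilateral the $\lambda_{pq}$ are the variations of the side lengths caused by some variation $\dot\kappa$.

Since $h_k'(\kappa)\ne0$, two quadrilaterals which share a leg have the same $\dot\kappa$. We obtain two numbers $\dot\kappa_+$ and $\dot\kappa_-$, one for each side of $\mathcal L$. Of the two bases between $t_{2i}$ and $t_{2i+2}$, one corresponds to the first equation of \eqref{eqn:match} and the other to the second. So $(\dot\kappa_+,\dot\kappa_-)$ solves the linearization of \eqref{eqn:match}, and therefore vanishes. Hence all the $\lambda_{pq}$ are zero, which proves (3). \qed

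\end{document}
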